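\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beam}{\mathcal{B}}
\newcommand{\diam}{\operatorname{diam}}

\title{Magnetic fields that confine quantum particles but not classical ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colin de Verdi\`ere and Truc proved that a magnetic field growing like the inverse square of the distance $D$ to the boundary confines a quantum particle. They asked whether almost every classical trajectory then avoids the boundary. We show that the answer is no, in every dimension $d\geq2$. However fast the field is required to grow, it can be chosen so that all but an arbitrarily small fraction of the classical particles reach the boundary in finite time. In the plane we find the exact threshold at fixed energy: trajectories of positive measure can escape through a smooth field lying between $D^{-2}$ and $(1+\eps)D^{-2}$, but not through a field asymptotic to $D^{-2}$.
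\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{The setting}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded open set, and let $D(x)$ be the distance from $x$ to $\partial\Omega$. A \emph{magnetic field} is a $2$-form
\[
\mathbf B=dA=\sum_{j<k}B_{jk}\,dx_j\wedge dx_k,\qquad B_{kj}=-B_{jk},
\]
where $A$ is a smooth real $1$-form on $\Omega$. We write $|\mathbf B|$ for half the trace norm of the matrix $(B_{jk})$. For $d=2$ we identify $\mathbf B$ with the function $B=B_{12}$. Every smooth real function on a planar open set arises in this way.

\subsection{Magnetic Schr\"odinger operator}
Let $H_A=(-i\nabla-A)^2$ with domain $C_c^\infty(\Omega)$. The quantum particle is \emph{confined} if $H_A$ is essentially self-adjoint in $L^2(\Omega)$. We quote the following case of \cite[Theorems 3.1 and 3.2]{CT}.

\begin{thmA}[Colin de Verdi\`ere and Truc]
Let $\partial\Omega$ be smooth. Then $H_A$ is essentially self-adjoint in each of the following cases:
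\begin{enumerate}
\item[(i)] $d=2$ and $|B|\geq D^{-2}$ near $\partial\Omega$;
\item[(ii)] $d\geq3$, $|\mathbf B|\geq cD^{-2}$ near $\partial\Omega$ for some $c>1$, and $\mathbf B/|\mathbf B|$ extends continuously to $\partial\Omega$.
\end{enumerate}
\end{thmA}

\subsection{Classical trajectories}
The classical particle obeys the Lorentz equation
\begin{equation}\label{E:lorentz}
\dot x=v,\qquad \dot v_j=\sum_k B_{kj}(x)v_k .
\end{equation}
The sign of the charge plays no role below. For $d=2$ the equation reads $\dot v=Bv^\perp$, where $v^\perp=(-v_2,v_1)$. We denote the flow by $\Phi_t$, its generator by $X$, and the forward lifetime of a trajectory by $\tau(x,v)\in(0,\infty]$. The speed $|v|$ is constant. Hence $\tau<\infty$ means that the particle reaches $\partial\Omega$ in finite time, and we then say that it \emph{escapes}.

Let $\mathcal P$ be either $\Omega\times\{|v|\leq V\}$ with Lebesgue measure, or $\Omega\times\{|v|=V\}$ with the product (Liouville) measure. The map $\Phi_t\colon\{\tau>t\}\to\mathcal P$ is injective and preserves the measure. Therefore, for measurable $g\geq0$ and $T>0$,
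\begin{equation}\label{E:liouville}
\int_{\mathcal P}\int_0^{\min(\tau,T)}g\circ\Phi_t\,dt\leq T\int_{\mathcal P}g .
\end{equation}

\subsection{Statements of the results}
The first open problem in \cite[Section 1.4]{CT} asks whether, in a field that confines the quantum particle, almost all classical trajectories avoid the boundary. Our first theorem shows that no lower bound on the field has this effect.

Let $\Omega_0\subset\R^2$ be a bounded open set. For $d=2$ let $\Pi$ be the identity map. For $d\geq3$ assume $\overline{\Omega_0}\subset\{x_2>0\}$, and let $\Pi(x_1,x')=(x_1,|x'|)$ for $x'\in\R^{d-1}$.

\begin{thm}\label{T:1}
Let $\Omega=\Pi^{-1}(\Omega_0)$, let $\beta\colon\Omega_0\to(0,\infty)$ be continuous, and let $V,\eps>0$. There is a smooth function $B\geq\beta$ on $\Omega_0$ such that, in the field $\mathbf B=\Pi^*(B\,dx_1\wedge dx_2)$,
\begin{equation}\label{E:time}
\tau(x,v)\leq\frac{\diam\Omega+\eps}{|v_1|}<\infty
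\end{equation}
for all $(x,v)\in\Omega\times\{|v|\leq V\}$ outside a set of measure less than $\eps$.
\end{thm}

The bound \eqref{E:time} does not involve $\beta$. It is essentially the bound for a free particle.

\begin{cor}\label{C:answer}
For every $d\geq2$ there is a smooth bounded domain in $\R^d$ with the following property. Given $V,\eps>0$, it carries a field satisfying the hypotheses of Theorem~A in which all but a fraction $\eps$ of the classical trajectories of speed at most $V$ escape. For $d=2$, every smooth bounded domain has this property.
\end{cor}

The fields of Theorem~\ref{T:1} exceed $\beta$ by a large factor on thin walls. One might hope that a two-sided bound restores classical confinement. The next theorem shows that it does not, however tight the bound is.

\begin{thm}\label{T:2}
Let $\Omega\subset\R^2$ be a smooth bounded domain, and let $\beta=cD^{-\alpha}$ with $c>0$ and $\alpha>1$. For every $\eps>0$ there is a smooth field $B$ with
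\[
\beta\leq B\leq(1+\eps)\beta\qquad\text{on }\Omega
\]
such that the escaping trajectories of speed $1$ have positive Liouville measure.
\end{thm}

The factor $1+\eps$ cannot be replaced by $1+o(1)$.

\begin{thm}\label{T:3}
Let $\Omega$ and $\beta$ be as in Theorem~\ref{T:2}, and let $B$ be a smooth field with $B/\beta\to1$ as $D\to0$. Then, at every speed, the escaping trajectories have Liouville measure zero.
\end{thm}

\begin{rem}
Theorem~\ref{T:2} concerns one speed, or countably many (Example~\ref{Ex:speeds}). We do not know whether, under a two-sided bound, the conclusion can hold for a set of speeds of positive measure. We also do not claim that the exceptional set in Theorem~\ref{T:1} can be made null. For slow particles, KAM results such as \cite{Ca} point the other way.
\end{rem}

\subsection{Some comments on the existing literature}
Theorem~A was carried over to graphs of bounded degree in \cite{CTT}. Milatovic and Truc \cite{MT}, whose paper was the starting point of this work, removed the degree bound by means of intrinsic metrics. In these results the field enters only through a lower bound for the magnetic energy, which then serves as a potential barrier in an Agmon estimate. The physical picture, stated at the beginning of \cite{CT}, is that a field diverging at the boundary should also confine the classical particle. Theorems~\ref{T:1} and~\ref{T:2} show that this barrier has no classical counterpart. For electric potentials, classical and quantum completeness are known to be independent \cite{RR}, but there a potential tending to $+\infty$ always confines the classical particle.

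Earlier work on the question of \cite{CT} gave positive answers under additional hypotheses. Martins \cite{M1} proved that no trajectory escapes from a planar domain if the field diverges fast enough and its variation along the boundary is controlled. He treated a class of fields on toroidal domains in \cite{M2}. Nguyen Duc, Raymond and V\~u Ng\d{o}c \cite{NRV} obtained quantitative planar results. They also found escaping trajectories for fields that are integrable near the boundary, which are far weaker than those of Theorem~A. The other open problem of \cite{CT}, on the constant in Theorem~A, was studied in \cite{NN} and is not our subject.

Several ingredients of our proofs come from elsewhere. It is well known that a thin layer of strong field acts as a mirror; see, for example, \cite{Zh}. Lemma~\ref{L:transport} adapts the water-bag solutions of the Vlasov equation \cite{RB}. Designing a lossless device by following only the boundary of a beam is the edge-ray principle of nonimaging optics \cite{WMB}. Theorem~\ref{T:3} is elementary and is included to show sharpness. It combines the classical guiding centre with a flux argument of the kind used in \cite{Ai}.

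\section{Proof of Theorem~\ref{T:1}}
If a planar field has the form $B=b'(x_2)$, then $v_1+b(x_2)$ is conserved. We build a field whose primitive $b$ is close to a multiple of a fixed number $L$ at most points. A periodic function of $v_1+b$ is then nearly conserved and nearly equal to $v_1$.

Set $L=4V$. For $b\in\R/L\Z$ let $|b|$ denote the distance to $0$.

\begin{lem}\label{L:walls}
Let $R=J_1\times J_2$ be a closed rectangle contained in a bounded open rectangle $R'=J_1'\times J_2'$, and let $M,\delta>0$. There exist a compact set $E\subset R'$ and smooth maps
\[
B\colon\R^2\to[0,\infty),\qquad b\colon\R^2\setminus E\to\R/L\Z,\qquad \xi\colon\R^2\to[0,1]
\]
with the following properties:
\begin{enumerate}
\item[(i)] $B$, $b$ and $1-\xi$ vanish outside a compact subset of $R'$, and $\xi=0$ near $E$;
\item[(ii)] $B\geq M$ on $R$, and $\partial_2b=B$ outside $E$;
\item[(iii)] $\int\bigl(|b|+|\partial_1b|+(1-\xi)+|\nabla\xi|\bigr)\,dx<\delta$.
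\end{enumerate}
\end{lem}

\begin{proof}
Choose $0\leq\varphi_0\in C_c^\infty(J_2')$ with $\varphi_0\geq M$ on $J_2$. Divide a compact subinterval of $J_2'$ containing its support into $n$ equal intervals $I_j$ with midpoints $y_j$. For large $n$ we have $m_j:=\int_{I_j}\varphi_0\leq C/n<L$. Let $\varphi_j\geq0$ be smooth, with integral $L-m_j$ and support in $[y_j-r,y_j+r]\subset I_j$. Put
\[
\varphi=\varphi_0+\sum_{j=1}^n\varphi_j,\qquad s(y)=\int_{-\infty}^y\varphi-L\,\#\{j\colon y_j\leq y\}.
\]
The function $s$ vanishes outside $\bigcup I_j$ and at the endpoints of each $I_j$. It is smooth modulo $L$, with derivative $\varphi$. On $I_j$ we have $|s|\leq L$, and $|s|\leq m_j$ where $|y-y_j|\geq r$. Thus $\|s\|_{L^1}\leq C/n+2nLr$. We make this as small as we wish by fixing first $n$ and then $r$.

Let $\chi\in C_c^\infty(J_1')$ equal $1$ on $J_1$ and decrease monotonically to $0$ across two adjacent closed intervals of length $\gamma$. Let $E$ consist of the $2n$ horizontal segments lying over these intervals at the heights $y_j$. Define
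\[
B=\chi(x_1)\varphi(x_2),\qquad b=\chi(x_1)s(x_2)\pmod L .
\]
Outside $E$, the function $s$ jumps only where $\chi$ is locally equal to $0$ or to $1$. So $b$ is smooth there and (ii) holds. For every $\gamma$,
\[
\int(|b|+|\partial_1b|)\,dx\leq(|J_1'|+2)\|s\|_{L^1}.
\]
Finally, let $\xi$ be a product of $2n$ standard cut-off functions, each vanishing near one segment and equal to $1$ outside a disc of radius $2\gamma$. Then $\int((1-\xi)+|\nabla\xi|)\,dx\leq Cn\gamma$, and we choose $\gamma$ small.
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem~\ref{T:1}.}
Cover $\Omega_0$ by closed squares $R_k$ with open enlargements $R_k'\Subset\Omega_0$ that form a locally finite family. Apply Lemma~\ref{L:walls} to each of them, with $M=\max_{R_k}\beta$ and with tolerances of total sum $\delta$. Put
\[
B=\sum_kB_k,\qquad b=\sum_kb_k,\qquad\xi=\prod_k\xi_k .
\]
Then $B$ is smooth and $B\geq\beta$. Moreover, $b$ is smooth with $\partial_2b=B$ near the support of $\xi$, and inequality (iii) holds for $b$ and $\xi$ on $\Omega_0$.

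Choose a smooth function $\Theta\colon\R/L\Z\to\R$ with $\Theta(t)=t$ for $|t|\leq V$. On $\mathcal P=\Omega\times\{|v|\leq V\}$ define the smooth function
\[
I(x,v)=\xi(\Pi x)\,\Theta\bigl(v_1+b(\Pi x)\bigr).
\]
Let $r$ be the second component of $\Pi x$. By \eqref{E:lorentz} we have $\dot v_1=-B\dot r$. Hence, where $b$ is smooth,
\[
X(v_1+b\circ\Pi)=-B\dot r+v_1\partial_1b+\dot r\,\partial_2b=v_1\partial_1b .
\]
It follows that
\[
|XI|\leq C(|\nabla\xi|+|\partial_1b|)\circ\Pi,\qquad |I-v_1|\leq C\bigl((1-\xi)+|b|\bigr)\circ\Pi .
\]
The image of Lebesgue measure on $\Omega$ under $\Pi$ has bounded density. Therefore
\begin{equation}\label{E:almost}
\|XI\|_{L^1(\mathcal P)}+\|I-v_1\|_{L^1(\mathcal P)}\leq C\delta,
\end{equation}
where $C$ depends only on $\Omega$ and $V$.

Choose $v_*>0$ so that $\{|v_1|<v_*\}$ has measure less than $\eps/2$ in $\mathcal P$, and fix $T>(\diam\Omega+\eps)/v_*$. For $t<\min(\tau,T)$ we have
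\[
x_1(t)-x_1(0)-tv_1(0)=\int_0^t\bigl[(v_1-I)\circ\Phi_s+(I\circ\Phi_s-I)\bigr]ds+t(I-v_1).
\]
The modulus of the right side is at most
\[
\mathcal E:=\int_0^{\min(\tau,T)}\bigl(|v_1-I|+T|XI|\bigr)\circ\Phi_s\,ds+T|I-v_1| .
\]
By \eqref{E:liouville} and \eqref{E:almost}, $\int_{\mathcal P}\mathcal E\leq C(T+T^2)\delta$. For small $\delta$ the set $\{\mathcal E\geq\eps\}$ thus has measure less than $\eps/2$. If $\mathcal E<\eps$ and $|v_1|\geq v_*$, then $t|v_1|<\diam\Omega+\eps$ for all $t<\min(\tau,T)$. By the choice of $T$, this gives \eqref{E:time}. \hfill$\square$

\section{Proof of Theorem~\ref{T:2}}
Walls are no longer available. Instead we guide a thin beam of trajectories towards the boundary, and split it in two each time the Larmor radius $1/B$ is halved. Infinitely many splittings are needed. The main point is that each can be made with arbitrarily small loss, in a region of fixed size relative to the Larmor radius, without leaving the prescribed range of the field.

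In this section $v=(\cos\phi,\sin\phi)$, so that $\dot\phi=B$. The trajectories are the curves whose signed curvature at $x$ equals $B(x)$. A trajectory crossing a vertical line from left to right is recorded by $(x_2,p)$, where $p=\sin\phi$. The Liouville measure $dx\,d\phi$ induces on such a line the measure $dx_2\,dp$, which we call \emph{flux}. Transition maps between vertical lines preserve flux. Dilation by $R$ turns trajectories of $B$ into trajectories of $R^{-1}B(\cdot/R)$ and multiplies flux by $R$.

Fix $\delta\in(0,1/10)$ with $(1+\delta)^2\leq(1+\eps)(1-\delta)^2$, and put $J=(1-\delta,1+\delta)$. We also fix $a>0$ and $\lambda=2^{-1/\nu}$, $\nu\in\N$, with $a$ and $1-\lambda$ sufficiently small in terms of $\delta$. Constants may depend on these choices.

\medskip
\noindent\textbf{Wires.}
The \emph{wire} is the strip $|x_2|\leq2$ with the field
\[
B_w(x_2)=(1-2ax_2)^{-1/2}.
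\]
Both $B_w$ and $\lambda^{-1}B_w$ take values in $J$. Along a trajectory, $r=1/B_w$ satisfies $dx/d\phi=r(\cos\phi,\sin\phi)$ and hence $dr/d\phi=-a\sin\phi$. So $r=r_0+a\cos\phi$, and every trajectory that stays in the strip satisfies
\begin{equation}\label{E:drift}
x(\phi+2\pi)=x(\phi)+\pi a\,e_1 .
\end{equation}
The shift does not depend on the trajectory. One such trajectory is
\[
\zeta(\phi)=\Bigl(\sin\phi+\frac a2\phi+\frac a4\sin2\phi,\ -\cos\phi-\frac a2\cos^2\phi\Bigr).
\]
Its lowest points $\zeta(2\pi n)$ are visited only once, with velocity $e_1$.

For small $\eta>0$, the \emph{beam} $\beam_\eta$ is the set of trajectories of the wire that cross the line $x_1=0$ from left to right with
\[
(x_2-\zeta_2(0))^2+p^2<\eta^2 .
\]
It has flux $\pi\eta^2$. By \eqref{E:drift}, it stays within $O(\eta)$ of $\zeta$ and has the same section at every lowest point. None of its trajectories ever moves back by more than $3$ in the $x_1$-direction. Dilating by $R$ and translating gives wires and beams of \emph{scale} $R$.

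\begin{prop}[Junctions]\label{P:junction}
Let $k=1$ and $h_1=0$, or let $k=2$ and $h_1=4$, $h_2=-4$. There are $\ell,\eta_0,C>0$ such that, for all $0<\eta\leq\eta_0$ and $\gamma>0$, there is a smooth field $B\colon\R^2\to J$ with the following properties.
\begin{enumerate}
\item[(i)] $B=B_w(x_2)$ on the half-strip $\{x_1\leq0,\ |x_2|\leq2\}$. For $1\leq j\leq k$, $B=\lambda^{-1}B_w((x_2-h_j)/\lambda)$ on the half-strip $\{x_1\geq\ell,\ |x_2-h_j|\leq2\lambda\}$.
\item[(ii)] Except for a set of flux less than $\gamma$, each trajectory arriving from the left in the beam $\beam_\eta$ leaves to the right in one of the beams
\[
\lambda\beam_{\eta'}+h_je_2,\qquad \eta'=\eta/\sqrt{k\lambda}.
\]
It stays in the union of these half-strips and the box $[0,\ell]\times[-h_1-3,h_1+3]$, and it spends time at most $C$ in the box.
\end{enumerate}
\end{prop}

The incoming flux equals the total outgoing flux, so the beams have to be matched exactly. It is essential that $\ell$ and $\eta_0$ do not depend on $\gamma$. The proof requires three lemmas.

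\medskip
\noindent\textbf{Exact transport of thin beams.}
Let $x_2=f(s)$ be a smooth graph over a compact interval, where $s$ is $x_1$ up to translation. Let $\kappa(s)$ be its curvature and let $p_0=f'(1+f'^2)^{-1/2}$, so that $p_0'=\kappa$. Trajectories that are graphs satisfy $dx_2/ds=p(1-p^2)^{-1/2}$ and $dp/ds=B$. Substitute
\begin{equation}\label{E:scaling}
x_2=f(s)+\eta Y,\qquad p=p_0(s)+\eta P,\qquad B=\kappa(s)+\eta F(s,Y).
\end{equation}
The equations become
\begin{equation}\label{E:paraxial}
\frac{dY}{ds}=G(s,P),\qquad\frac{dP}{ds}=F(s,Y).
\end{equation}
For bounded $P$ and small $\eta$, the function $G$ is smooth in $(\eta,s,P)$ up to $\eta=0$. We have $G(s,0)=0$, and $G=(1-p_0^2)^{-3/2}P$ at $\eta=0$. The force $F$ is at our disposal. A bound on $F$ that is uniform in $\eta$ means that $B=\kappa+O(\eta)$.

Let $K(s,P)=\int_0^PG(s,P')\,dP'$. For $q\geq0$ put
\begin{align*}
\overline G(s,m,q)&=\frac{K(s,m+\sqrt q)-K(s,m-\sqrt q)}{2\sqrt q},\\
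\overline K(s,m,q)&=\frac{K(s,m+\sqrt q)+K(s,m-\sqrt q)}{2}.
\end{align*}
These functions are even in $\sqrt q$, hence smooth up to $q=0$. At $\eta=0$ we have $\overline G=(1-p_0^2)^{-3/2}m$. So for bounded $u,q$ and small $\eta$, the equation $\overline G(s,m,q)=u$ has a locally unique solution $m=M(s,u,q)$. It is smooth in all variables, including $\eta$, and $M(s,0,0)=0$.

A \emph{lens} is a set
\[
\{(Y,P)\colon y_-<Y<y_+,\ (P-m(Y))^2<q(Y)\},
\]
where $m$ and $q$ are smooth on $[y_-,y_+]$, and $q$ is positive inside and has simple zeros at $y_\pm$. An \emph{oval} is a bounded convex domain whose boundary is smooth and has positive curvature. A family of lenses or ovals is \emph{regular} if it depends smoothly on $\eta$ up to $\eta=0$.

A regular family of ovals is a regular family of lenses. Indeed, near a vertical tangent, $Y$ is a Morse function on the boundary. The functions $m$ and $q$ are smooth and even in the Morse coordinate, hence smooth in $Y$.

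\begin{lem}\label{L:transport}
Let $q$ and $u$ be smooth on $\Sigma=\{s_0\leq s\leq s_1,\ y_-(s)\leq Y\leq y_+(s)\}$. Assume that $q(s,\cdot)$ is positive inside, has simple zeros at $y_\pm(s)$, and satisfies
\begin{equation}\label{E:continuity}
\partial_s\sqrt q+\partial_Y(u\sqrt q)=0 .
\end{equation}
For small $\eta$ define smooth functions on $\Sigma$ by
\begin{equation}\label{E:force}
m=M(s,u,q),\qquad F=\partial_sm+\partial_Y\bigl[\overline K(s,m,q)\bigr].
\end{equation}
Then the flow of \eqref{E:paraxial} carries the lenses $U_s$ determined by $m(s,\cdot)$ and $q(s,\cdot)$ onto one another.
\end{lem}

\begin{proof}
Let $P_\pm=m\pm\sqrt q$. Since $\overline G(s,m,q)=u$, the half-difference and the half-sum of the two equations
\[
\partial_sP_\pm+\partial_Y\bigl[K(s,P_\pm)\bigr]=F
\]
are \eqref{E:continuity} and \eqref{E:force}. So both equations hold where $q>0$. They say that the vector field $\partial_s+G\partial_Y+F\partial_P$ is tangent to the graphs $P=P_\pm$. By continuity it is tangent to the whole smooth surface $(P-m)^2=q$. This surface, and hence the region it encloses, is invariant.
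\end{proof}

\begin{lem}[Shaping]\label{L:shape}
Let $U^0$ and $U^1$ be regular families of lenses, with equal areas for each $\eta$, and let $s_0<s_1$. For small $\eta$ there are $q$ and $u$ as in Lemma~\ref{L:transport} with $U_{s_0}=U^0$ and $U_{s_1}=U^1$. The set $\Sigma$, the lenses $U_s$ and the force $F$ are bounded uniformly in $\eta$.
\end{lem}

\begin{proof}
Let $m_i$ and $q_i$ describe $U^i$. Let $\mu_i$ be the primitive of $\sqrt{q_i}$ that vanishes at the left endpoint. The two primitives have the same final value $\mu_*$. Near the endpoints, $\mu_i^{2/3}$ and $(\mu_*-\mu_i)^{2/3}$ are smooth coordinates. Hence $g=\mu_1^{-1}\circ\mu_0$ is a diffeomorphism of closed intervals, and it depends smoothly on $\eta$.

Put $u_i=\overline G(s_i,m_i,q_i)$ and
\[
g_s(Y)=(1-\theta(s))Y+\theta(s)g(Y)+\theta_0(s)u_0(Y)+\theta_1(s)u_1(g(Y)).
\]
Here $\theta$ increases smoothly from $0$ to $1$ and has zero derivative at both ends. The smooth functions $\theta_0,\theta_1$ vanish at both ends and satisfy $\theta_i'(s_j)=\delta_{ij}$. We take them so small in the supremum norm that $\partial_Yg_s>0$. Define
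\[
u(s,g_s)=\partial_sg_s,\qquad q(s,g_s)=\frac{q_0}{(\partial_Yg_s)^2}.
\]
Then \eqref{E:continuity} holds and $(q,u)=(q_i,u_i)$ at $s=s_i$. Hence $m=m_i$ there. Everything is smooth up to $\eta=0$, which gives the uniform bounds.
\end{proof}

To split a lens we let its waist close up in finite time. Choose a smooth concave function $q_*$ on an interval $[0,y_*]$ such that $q_*(Y)=Y$ near $0$, $q_*(y_*)=0$, and $q_*''<0$ at the maximum. Since $q_*'^2-2q_*q_*''>0$, the set $\{P^2<q_*(Y)\}$ is an oval. Replacing $q_*$ by $t^2q_*(\cdot/t^2)$ for a suitable $t$, we arrange that its area is $\pi/2$.

\begin{lem}[Pinching]\label{L:pinch}
For small $s_*>0$ there are smooth functions $q$ and $u$ on $[-s_*,0)\times[-y_*,y_*]$, independent of $\eta$, that satisfy the hypotheses of Lemma~\ref{L:transport} on each compact $s$-interval and have the following properties:
\begin{enumerate}
\item[(i)] the lenses $U_s$ have area $\pi$;
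\item[(ii)] $q\to q_*(|Y|)$ and $u\to0$ uniformly as $s\to0$;
\item[(iii)] the force \eqref{E:force} is bounded uniformly in $s$ and in small $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth, positive, even function $\omega$ with $\omega(z)=|z|^{1/2}$ for $|z|\geq1/2$ and $\int_0^1\omega=2/3$. Let $\Psi(z)=\int_0^z\omega$. The function
\[
\Upsilon(z)=\frac{3\Psi(z)-2z\omega(z)}{\omega(z)}
\]
is smooth and vanishes for $|z|\geq1/2$. Take $s_*$ so small that $q_*(Y)=Y$ on $[0,s_*^2]$. For $|Y|\geq s^2$ put $q=q_*(|Y|)$ and $u=0$. For $|Y|\leq s^2$ put
\[
\sqrt q=|s|\,\omega(Y/s^2),\qquad u=|s|\,\Upsilon(Y/s^2).
\]
The two definitions match smoothly. In the second region, $\sqrt q=\partial_Y\Xi$ and $u\sqrt q=-\partial_s\Xi$, where $\Xi=|s|^3\Psi(Y/s^2)$. This proves \eqref{E:continuity}. Properties (i) and (ii) follow from the formulas.

Expanding \eqref{E:force} gives
\[
F=M_s+M_uu_s+M_qq_s+\overline K_m(M_uu_Y+M_qq_Y)+\overline K_qq_Y .
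\]
Every factor is uniformly bounded except $u_Y$, which is $O(1/|s|)$ and is supported in $|Y|\leq s^2$. In that region $\sqrt q=O(|s|)$, and $m=O(|u|+q)=O(|s|)$. Since $G(s,0)=0$,
\[
\overline K_m=\tfrac12\bigl(G(s,m+\sqrt q)+G(s,m-\sqrt q)\bigr)=O(|s|).
\]
This proves (iii).
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{P:junction}.}

\emph{Step 1: reference curves.}
Let $\sigma$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$, positive on $(1,\infty)$, and equal to $1$ on $[2,\infty)$. For large $N\in2\pi\N$ put
\[
\Gamma_j(t)=\bigl(1-(1-\lambda)\sigma(t/N)\bigr)\zeta(t)+\sigma(t/N)\,h_je_2,\qquad1\leq j\leq k .
\]
Thus $\Gamma_j=\zeta$ for $t\leq N$, and $\Gamma_j=\lambda\zeta+h_je_2$ for $t\geq2N$. The derivatives $\Gamma_j'$ and $\Gamma_j''$ differ from $(\cos t,\sin t)$ and its derivative by $O(a+1-\lambda+1/N)$, with an absolute constant. So the curvature of $\Gamma_j$ lies in a compact subset of $J$.

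We claim that, for large $N$, the points $O_0=\zeta(N)$ and $O_j=\Gamma_j(2N)$ are not visited at any other parameter value. The first coordinate of $\Gamma_j$ differs by less than $2$ from $\frac a2t(1-(1-\lambda)\sigma(t/N))$, and this function has derivative at least $a/4$. So only parameters within $16/a$ of $N$, respectively of $2N$, need be considered. On these ranges $\Gamma_j$ is $O(1/N)$-close in $C^1$ to $\zeta$, respectively to $\lambda\zeta+h_je_2$. The points in question are lowest points of those curves, and for $k=2$ the two outgoing curves are far apart. The claim follows, and we fix $N$.

For small $s_*$, each of the rectangles
\[
Z_0=O_0+[-2s_*,s_*]\times[-s_*,s_*],\qquad Z_j=O_j+[-s_*,0]\times[-s_*,s_*]
\]
meets the curves only in their arcs through its base point. These arcs are graphs running from the left side of the rectangle to the right side. In each rectangle we measure $s$ from the base point. If $k=2$, the two graphs $f_1,f_2$ in $Z_0$ agree for $s\leq0$. They satisfy $f_1>f_2$ for $s>0$, because $\Gamma_1-\Gamma_2=8\sigma(t/N)e_2$.

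Outside the rectangles the curves consist of an incoming piece of $\zeta$, compact arcs $\Lambda_j$ joining $Z_0$ to $Z_j$, and outgoing pieces of $\lambda\zeta+h_je_2$. Put $\ell=2aN$. The rectangles and the arcs $\Lambda_j$ lie in the interior of the box in (ii).

Choose a smooth $B^*\colon\R^2\to J$ that equals the incoming wire field on $\{x_1\leq0.6aN,\ |x_2|\leq2\}$ and the outgoing wire fields on $\{x_1\geq0.7aN,\ |x_2-h_j|\leq2\lambda\}$. The incoming and outgoing pieces lie in the interiors of these sets, so they are trajectories of $B^*$.

\smallskip
\emph{Step 2: turning the arcs $\Lambda_j$ into trajectories.}
The arcs cross themselves, each other, and the other pieces, but not near their endpoints. After a $C^2$-small perturbation away from the endpoints, all these crossings are transversal \cite[Chapter III, Section 3]{GG}. In particular, they are finite in number.

At each passage of an arc $\Lambda_j$ through a crossing, write the arc as a graph $f(y)$ over its tangent line, with the crossing at $y=0$. Let $f^*$ be the trajectory of $B^*$ with the same position and direction at $y=0$. Then $g=f^*-f$ satisfies $g=O(y^2)$ and $g'=O(|y|)$. Replace $f$ by $f+\chi g$, where $0\leq\chi\leq1$, $\chi=1$ near $0$, the support of $\chi$ is small, and $|y\chi'|+|y^2\chi''|$ is uniformly small. A logarithmic cut-off has these properties. Since
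\[
(f+\chi g)''=(1-\chi)f''+\chi(f^*)''+2\chi'g'+\chi''g,
\]
the curvature stays in the open interval $J$. The change is $C^1$-small and keeps the point and the tangent. By transversality, the set of crossings is unchanged.

Now the difference between the curvature of $\Lambda_j$ and $B^*$ vanishes near every crossing. Extend this difference to thin tubular neighbourhoods of the arcs on which it is supported, cut it off in the normal direction, and add it to $B^*$. We obtain a smooth field $B^\circ\colon\R^2\to J$ for which all parts of the curves outside the rectangles are trajectories. It equals $B^*$ outside the box and near the incoming and outgoing pieces. Nothing so far depends on $\eta$ or $\gamma$.

\smallskip
\emph{Step 3: passage of the beam.}
On vertical lines we use the coordinates $(Y,P)$ of \eqref{E:scaling}, centred on the reference curve. In these coordinates, a transition map of a fixed smooth field along that curve has the form $\eta^{-1}\mathcal T(\eta\,\cdot)$, where $\mathcal T$ is smooth and area preserving and $\mathcal T(0)=0$. It is smooth up to $\eta=0$, where it is linear. So, for small $\eta$, it takes regular families of ovals to regular families of ovals. In particular, $\beam_\eta$ enters $Z_0$ as a regular family of ovals of area $\pi$.

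If $k=1$, we use Lemma~\ref{L:shape} to carry this oval across $Z_0$ onto the unit disc. If $k=2$, we cross $Z_0$ in three stages.
\begin{itemize}
\item On $[-2s_*,-s_*]$, Lemma~\ref{L:shape} carries the oval onto the initial lens of Lemma~\ref{L:pinch}.
\item On $[-s_*,0)$ we use Lemma~\ref{L:pinch}.
\item On $(0,s_*]$ we apply Lemma~\ref{L:transport} twice, with $u=0$. Along $f_1$ we take $q=q_*(Y)$, $0\leq Y\leq y_*$. Along $f_2$ we take $q=q_*(-Y)$, $-y_*\leq Y\leq0$.
\end{itemize}
The two regions of the plane used in the last stage are disjoint, because $f_1>f_2$. At $s=0$ the two coordinate systems coincide. By Lemma~\ref{L:pinch}(ii), the sections converge in measure, from both sides of $s=0$, to the same union of two lenses.

In both cases, $k$ regular families of ovals of area $\pi/k$ leave $Z_0$. They follow the arcs $\Lambda_j$ in the field $B^\circ$ and enter the rectangles $Z_j$ as regular families of ovals. Inside $Z_j$, Lemma~\ref{L:shape} carries the oval onto the ellipse
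\[
(Y/\lambda)^2+P^2<1/(k\lambda).
\]
This ellipse has area $\pi/k$ and is the section of $\lambda\beam_{\eta'}+h_je_2$ at $O_j$.

All forces are bounded uniformly in $\eta$, and the beam stays within $O(\eta)$ of the reference curves. So we can fix $\eta_0$ such that, for $\eta\leq\eta_0$, the prescribed fields $\kappa+\eta F$ take values in $J$, and the beam meets the rectangles only in the passages just described.

\smallskip
\emph{Step 4: smoothing.}
Fix $\eta\leq\eta_0$. Remove from the rectangles the vertical strips of half-width $\gamma'$ around the finitely many lines on which a stage begins or ends. What remains of the regions used in Step 3 is a finite family of disjoint compact sets in the interiors of the rectangles. On each of them a smooth $J$-valued field is prescribed. Since $J$ is convex, a partition of unity gives a smooth $B\colon\R^2\to J$ that agrees with these fields, and agrees with $B^\circ$ outside the rectangles. Property (i) holds.

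Outside the removed strips the transport is exact. While crossing one of them, a trajectory changes $(x_2,p)$ by $O(\gamma')$, because $|B|\leq2$. As $\gamma'\to0$, the prescribed sections on the two sides of the strip converge in measure to the same bounded open set, whose boundary is null. The transition map preserves flux. Hence the flux of the trajectories that enter in the left section and do not leave in the right section tends to $0$. For small $\gamma'$ the total loss is less than $\gamma$. The remaining trajectories follow a reference curve closely, which gives the other assertions of (ii). \hfill$\square$

\medskip
\noindent\textbf{Conclusion of the proof of Theorem~\ref{T:2}.}
Let $\ell$ and $\eta_0$ be the larger length and the smaller threshold provided by Proposition~\ref{P:junction} for $k=1,2$. Put $\rho=(1-\delta)^2/\beta$, a constant multiple of $D^\alpha$.

Take a boundary point as origin, with outward normal $e_1$. Since $\alpha>1$, for any $\mu>0$ there is a square $Q$ centred at the origin such that
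\begin{equation}\label{E:slow}
\partial_1\rho<0,\qquad|\nabla\rho|\leq\mu,\qquad\rho\leq\mu D\qquad\text{on }Q\cap\Omega .
\end{equation}
We take $\mu$ small in terms of the constants fixed above. Choose $x^0=(-d_0,0)$ with $d_0$ much smaller than the side of $Q$, and put $R_n=\lambda^n\rho(x^0)$.

We build a tree of horizontal wires, in which the wires of generation $n$ have scale $R_n$. Generation $0$ is a single wire starting at $x^0$ and carrying a beam with parameter $\eta_0$. A wire of generation $n$ is continued to the right until $\rho=R_{n+1}$ on its axis. Within a further distance $\pi aR_n$ we attach a junction of scale $R_n$ whose incoming beam matches that of the wire. We take $k=2$ if $\nu$ divides $n$, and $k=1$ otherwise. The outgoing wires belong to generation $n+1$. Since $\lambda^\nu=1/2$, the beam parameters are periodic in $n$ and never exceed $\eta_0$.

By \eqref{E:slow}, such a junction lies in $\Omega$, and $|\rho-R_{n+1}|\leq C\mu R_n$ on its box, with $C$ independent of $\mu$. For small $\mu$ the construction can therefore be continued indefinitely. Each wire of generation $n$ is longer than $20R_n$, and
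\begin{equation}\label{E:ratio}
\rho/R_n\in J
\end{equation}
on that wire and on the box that follows it.

Different branches do not meet. Indeed, when $\nu$ divides $n$, assign to each wire of generation $n$ the open horizontal strip of half-width $8R_n$ about its axis. Its junction has half-width $7R_n$. The two outgoing axes are the centre lines of the two halves of this strip, which have half-width $4R_n=8R_{n+\nu}$. Until the next splitting, the wires and boxes on these axes have half-width at most $3R_n$.

By \eqref{E:ratio}, the wires and boxes form a locally finite family in $\Omega$. On their union we have defined a field that extends smoothly near every point. On generation $n$ it satisfies $R_nB\in J$. Together with \eqref{E:ratio} this gives $(1-\delta)^2<B\rho<(1+\delta)^2$, and hence
\[
\beta<B<(1+\eps)\beta .
\]
A partition of unity extends $B$ to a smooth function on $\Omega$ satisfying the same inequalities.

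There are countably many junctions. Choose their tolerances $\gamma$ so that the permitted losses, after scaling, add up to less than half of the initial flux $\pi\eta_0^2R_0$. Take a section of the beam in the middle of the first wire. The trajectories from this section that reach a given junction form a subset of its incoming beam, and flux is preserved along the way. Hence a subset of the section of positive flux passes through all generations.

By \eqref{E:drift}, the time such a trajectory spends in a wire is at most a constant times the length of the wire. Each junction of scale $R_n$ takes time $O(R_n)$. The total time is therefore $O(d_0+\sum_nR_n)$, which is finite. Since $\rho\to0$ along the trajectory, it escapes. Flowing the subset for a short time produces a set of escaping initial data of positive Liouville measure. \hfill$\square$

\section{Proof of Theorem~\ref{T:3}}
Fix a speed $V>0$ and let $\mathcal P=\Omega\times\{|v|=V\}$. In a thin collar of $\partial\Omega$ put $\rho=1/\beta$ and
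\[
g(x,v)=D(x)+\rho(x)\,v^\perp\cdot\nabla D(x).
\]
To first order, this is the distance from the guiding centre to the boundary. Since $Xv^\perp=-Bv$,
\[
Xg=(1-\rho B)\,v\cdot\nabla D+v^\perp\cdot(v\cdot\nabla)(\rho\nabla D).
\]
We have $\alpha>1$ and $\rho B\to1$. Hence $g/D\to1$ and $Xg\to0$ uniformly as $D\to0$.

Let $\theta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $n$, define $\chi_n=\theta(ng)$ in the collar and $\chi_n=1$ elsewhere. Then $\chi_n$ is smooth, vanishes near $\partial\Omega$, and tends to $1$ pointwise. The function $X\chi_n$ is supported in $\{D\leq3/n\}$, a set of measure $O(1/n)$. Thus
\[
\int_{\mathcal P}|X\chi_n|\leq C\sup_{D\leq3/n}|Xg|\longrightarrow0 .
\]
On the set $\{\tau\leq T\}$ we have $\chi_n\leq\int_0^\tau|X\chi_n|\circ\Phi_t\,dt$. By \eqref{E:liouville} and Fatou's lemma, this set is null for every $T$. \hfill$\square$

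\section{Examples}
The first example proves Corollary~\ref{C:answer}. The other two illustrate Theorems~\ref{T:2} and~\ref{T:3}.

\begin{ex}
For $d=2$, let $\Omega_0$ be any smooth bounded domain. For $d\geq3$, let $\Omega_0$ be the unit disc centred at $(0,2)$, so that for $d=3$ the domain $\Omega=\Pi^{-1}(\Omega_0)$ is a solid torus. The distance from $x$ to $\partial\Omega$ equals the distance from $\Pi x$ to $\partial\Omega_0$.

Apply Theorem~\ref{T:1} with $\beta$ equal to twice the inverse square of the distance to $\partial\Omega_0$. Then $|\mathbf B|=B\circ\Pi\geq2D^{-2}$. For $d\geq3$ the direction $\mathbf B/|\mathbf B|=dx_1\wedge d|x'|$ is smooth on $\overline\Omega$. For $d=3$ this is the toroidal direction. Theorem~A applies, so the quantum particle is confined, while all but an arbitrarily small fraction of the classical particles of speed at most $V$ escape. The same holds with any faster rate of growth in place of $2D^{-2}$.
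\end{ex}

\begin{ex}
Let $\Omega$ be the unit disc. By Theorem~A and Theorem~\ref{T:2}, there is a smooth field with
\[
D^{-2}\leq B\leq(1+\eps)D^{-2}
\]
for which $H_A$ is essentially self-adjoint and a set of unit-speed trajectories of positive measure escapes. In the other direction, \cite[Section 5.4]{CT} gives fields with $B\sim cD^{-2}$, $0<c<\sqrt3/2$, for which $H_A$ is not essentially self-adjoint. By Theorem~\ref{T:3}, almost no trajectory escapes from them. So, even among fields comparable to $D^{-2}$, neither kind of confinement implies the other.
\end{ex}

\begin{ex}\label{Ex:speeds}
Let $V_1,V_2,\dots$ be positive numbers, for instance the positive rationals. A trajectory of speed $V_i$ in the field $B$ traces the same curve as a unit-speed trajectory in the field $B/V_i$. The construction in Theorem~\ref{T:2} prescribes the field only in an arbitrarily small neighbourhood of one boundary point. Carry it out for $\beta/V_i$ in disjoint neighbourhoods of a sequence of boundary points, with diameters tending to $0$, and multiply the $i$-th field by $V_i$. A partition of unity then gives a single smooth field with $\beta\leq B\leq(1+\eps)\beta$ in which the escaping trajectories have positive Liouville measure at every speed $V_i$.
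\end{ex}

\end{document}
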